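\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Prob}{\operatorname{Prob}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Unlabeled Graph Counting by Deleting Two Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs of the two principal results of Buhrman, Li, Tromp
and Vit\'anyi on Kolmogorov random graphs. (i) Their bound on the frequency
of ordered labeled subgraphs follows, in a stronger form, by revealing the
edges one at a time. (ii) Their main theorem, that the number $g_n$ of
unlabeled graphs is asymptotic to $2^{\binom n2}/n!$, follows from a
recurrence between $g_n$ and $g_{n-2}$. The recurrence is proved by
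following a single node under an automorphism. It needs no cycle
decomposition and no union bound over permutations, and it gives relative
error $O(n^3/2^n)$ in place of their $4n^4/2^n$.
\end{abstract}

\section{Introduction}

An incompressibility proof shows that few objects have some property by
giving each of them a short description. A graph with a nontrivial
automorphism is a natural candidate. If the automorphism sends $u$ to $v$,
then the neighbors of $v$ are the images of the neighbors of $u$, and about
$n$ bits can be left out. The difficulty is that the automorphism must be
described too, which can take about $n\log n$ bits. The usual remedy is to
show that a permutation that moves more nodes also saves more bits, and to
balance the two quantities over all permutations.

We avoid this balancing. Once the graph without $v$ is known, the
automorphism is determined by three nodes and an automorphism of a graph on
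$n-2$ nodes. The average number of the latter is the very quantity we are
estimating, with $n-2$ in place of $n$. So the saving at one node is enough,
and induction pays for the permutation.

\medskip\noindent{\bf Results}\quad
Buhrman, Li, Tromp and Vit\'anyi \cite{BLTV} feature two results, and we
prove both. In Section~\ref{sect.subgraphs} we obtain their bound on subgraph
frequencies in terms of randomness deficiency, with a smaller error and
without the assumption that the order of the subgraph divides $n$.
Section~\ref{sect.unlabeled} treats the result they call the main theorem,
$g_n\sim 2^{\binom n2}/n!$. Writing $g_n=E_n2^{\binom n2}/n!$, we show that
\[
1\le E_n\le 1+\frac{4n^3}{2^n}\,E_{n-2},
\]
from which the theorem is immediate. We also derive their explicit estimate
$E_n\le 1+4n^4/2^n$ for every $n\ge1$. The proof of the main theorem uses only
Lemma~\ref{lem.iso} and can be read on its own. No result of \cite{BLTV} is
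assumed anywhere.

\medskip\noindent{\bf Related Work}\quad
The formula for $g_n$ is attributed to P\'olya; see
\cite{FU57,Ob67,Wr71}, and \cite{ER63} for the rigidity of almost all graphs.
Finer expansions are known, and the true size of $E_n-1$ is asymptotically
$n(n-1)/2^{n-1}$ \cite{Ob67,HP73}. What we offer is a simpler proof.

The shortest earlier proof we know is the following streamlined form of the
textbook argument \cite{HP73,GR01}. Burnside's lemma expresses $g_n$ as a sum
over permutations. These are classified by the number $m$ of nodes they move,
and there are at most $n^m$ in each class. Such a permutation moves at least
$m(n-2)/2$ pairs of nodes, so it has at most $\binom n2-m(n-2)/4$ cycles on
pairs, which bounds the number of graphs it fixes. Summing over $m$ gives
$E_n=1+O(n^22^{-n/2})$. To reach the error term of \cite{BLTV} one must
treat small $m$ separately. The proof in \cite{BLTV} follows the same plan,
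with a compression argument along the cycles of the permutation.

Our proof drops the classification, the estimate for cycles on pairs, and the
summation. One description, the same for all nontrivial automorphisms,
replaces them and gives the error term at once. We keep from \cite{BLTV} the
reduction to the mean order $E_n$ of the automorphism group, which is
classical, and the idea of omitting bits that an automorphism determines.
Comparing node-deleted subgraphs of a random graph is familiar from graph
reconstruction \cite{Mu76,Bo90}. We know of no earlier appearance of the
recurrence.

For subgraph frequencies, \cite{BLTV} combines Baranyai's factorization
theorem \cite{Ba75} with a theorem on blocks in incompressible strings
\cite{LV97}. We use instead the standard martingale method of Hoeffding and
Azuma \cite{Ho63,Az67,Mc89}, written out in full. The resulting tail bound is
not new: it also follows from the read-$k$ inequality of \cite{GLSS}. Our
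observation is that this elementary bound already implies the theorem of
\cite{BLTV} throughout its range.

\subsection{Kolmogorov complexity}

Logarithms are binary, and $|A|$ is the cardinality of $A$. Fix a universal
machine. The complexity $C(x|y)$ is the least length of a program that
outputs $x$ on input $y$. The prefix complexity $K(x|y)$ is defined in the
same way for self-delimiting programs; see \cite{LV97}. All constants in
$O(\cdot)$ terms are independent of $n$, $k$, $\delta$ and the graphs
considered.

\section{Graphs and Their Descriptions}

A labeled graph on $n$ nodes has node set $\{1,\ldots,n\}$. Put
$N=\binom n2$, number the pairs of nodes $1,\ldots,N$ lexicographically, and
let $E(G)$ be the $N$-bit string that tells which pairs are edges of $G$.

\begin{definition}
A labeled graph $G$ on $n$ nodes is {\em $\delta(n)$-random} if
$C(E(G)|n)\ge N-\delta(n)$.
\end{definition}

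\subsection{Two Basic Facts}

\begin{lemma}\label{lem.index}
Suppose a fixed algorithm computes a list of graphs from $n$ and a string
$y$. If $G$ is among the first $m$ entries, then
$C(E(G)|n)\le K(y|n)+\log m+O(1)$.
\end{lemma}

\begin{proof}
Give a shortest self-delimiting program for $y$, followed by the position of
$G$ in binary.
\end{proof}

Write $\Aut(G)$ for the automorphism group of $G$, and $g_n$ for the number
of isomorphism classes of graphs on $n$ nodes. Let
\[
a_n=\sum_G|\Aut(G)|,
\]
where $G$ runs over the labeled graphs on $n$ nodes, with $a_0=g_0=1$.

\begin{lemma}\label{lem.iso}
The number of isomorphisms from a graph $F$ to a graph $F'$ is $0$ or
$|\Aut(F)|$. Moreover, $a_n=n!\,g_n$.
\end{lemma}

\begin{proof}
If $\varphi$ is one isomorphism, then the isomorphisms are the maps
$\varphi\sigma$ with $\sigma\in\Aut(F)$. Now fix a labeled graph $G$. Each of
the $n!$ permutations takes $G$ to a member $G'$ of its class, and each $G'$
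arises from $|\Aut(G)|=|\Aut(G')|$ permutations. So every class contributes
$n!$ to $a_n$.
\end{proof}

\subsection{Frequencies of Subgraphs}\label{sect.subgraphs}

\begin{definition}
Let $G$ and $H$ be labeled graphs on $n$ and $k$ nodes. A set $S$ of $k$
nodes of $G$ is an {\em occurrence} of $H$ if the increasing bijection
$\{1,\ldots,k\}\to S$ is an isomorphism from $H$ to the subgraph induced on
$S$. The number of occurrences is $\#H(G)$. Put $p=2^{-\binom k2}$.
\end{definition}

\begin{theorem}\label{theo.freq}
If $G$ is $\delta(n)$-random and $H$ has $k\le n$ nodes, then
\[
\left|\#H(G)-\binom nk p\right|\le
\binom nk\,\frac kn\,\sqrt{\frac{K(H|n)+\delta(n)+O(1)}{\log e}} .
\]
\end{theorem}

\begin{proof}
For $k=1$ the left side is zero, so let $k\ge2$. Put $M=\binom nk$ and
$s=Mk/n$.

\begin{claim}
For $t\ge0$, at most $2^{N+1}e^{-t^2/s^2}$ labeled graphs have
$|\#H-Mp|\ge t$.
\end{claim}

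\begin{proof}
Generate a graph by $N$ fair coin tosses, and let $X_j$ be the conditional
expectation of $\#H$ after $j$ tosses. Then $X_0=Mp$ and $X_N=\#H$. Consider
a $k$-set $S$ that contains pair $j$, and let $i=i(S,j)\ge1$ be the number of
its pairs numbered $j$ or higher. Unless $S$ has already failed to be an
occurrence, toss $j$ changes its chance of being one from $2^{-i}$ to
$2^{-i}\pm2^{-i}$. Other sets are unaffected. So, given the earlier tosses,
$X_j-X_{j-1}$ takes two opposite values with equal probability, of absolute
value at most
\[
b_j=\sum_{S\text{ containing pair }j}2^{-i(S,j)}.
\]
We have $b_j\le\frac12\binom{n-2}{k-2}\le\frac12M(k/n)^2$. Also
$\sum_jb_j\le M$, since each $S$ contributes at most
$\frac12+\frac14+\cdots=1$. Hence $\sum_jb_j^2\le s^2/2$. Averaging over the
tosses from last to first, and using $\cosh x\le e^{x^2/2}$, we get
\[
\mathbf{E}\,e^{\lambda(X_N-X_0)}\le\prod_j\cosh(\lambda b_j)
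\le e^{\lambda^2s^2/4}.
\]
Markov's inequality with $\lambda=\pm2t/s^2$ gives
$\Prob(|X_N-X_0|\ge t)\le2e^{-t^2/s^2}$.
\end{proof}

Let $t=|\#H(G)-Mp|$. From $n$ and $H$, list all labeled graphs in order of
decreasing $|\#H-Mp|$, breaking ties lexicographically. The claim bounds the
position of $G$, and Lemma~\ref{lem.index} gives
\[
N-\delta(n)\le K(H|n)+N-(t/s)^2\log e+O(1).
\]
Solving for $t$ proves the theorem.
\end{proof}

\begin{corollary}
If in addition $k\le\sqrt{2\log n}$, then
\[
\left|\#H(G)-\binom nkp\right|\le\binom nk\sqrt{\alpha(k/n)p},
\qquad \alpha=\frac{3\,(K(H|n)+\delta(n)+O(1))}{\log e}.
\]
\end{corollary}

\begin{proof}
Since $n\ge2^{k^2/2}$, we have $np\ge2^{k/2}\ge k/3$. Therefore
$(k/n)^2\le3(k/n)p$.
\end{proof}

This contains the frequency theorem of \cite{BLTV}, which also assumes that
$k$ divides $n$ and has a further nonnegative term in $\alpha$.

\subsection{Counting Unlabeled Graphs}\label{sect.unlabeled}

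Put $E_n=a_n/2^{\binom n2}$. By Lemma~\ref{lem.iso},
$g_n=E_n2^{\binom n2}/n!$. We write $G-v$ for the graph $G$ with node $v$
deleted; the other nodes keep their labels.

\begin{theorem}\label{theo.main}
$g_n\sim 2^{\binom n2}/n!$. More precisely, $1\le E_n\le1+O(n^3/2^n)$.
\end{theorem}

\begin{proof}
The number $a_n$ counts the pairs $(G,\pi)$ with $\pi\in\Aut(G)$. Exactly
$2^{\binom n2}$ of them have $\pi=\mathrm{id}$.

\begin{claim}
For $n\ge2$, at most $n^3\,2^{n-1}a_{n-2}$ pairs have $\pi\ne\mathrm{id}$.
\end{claim}

\begin{proof}
Choose a node $u$ moved by $\pi$, and put $v=\pi(u)$ and $w=\pi(v)$, where
possibly $w=u$. Describe $(G,\pi)$ by:
\begin{enumerate}
\item the nodes $u,v,w$;
\item the $n-1$ bits that give the neighbors of $u$;
\item the graph $F=G-u-v$ and the restriction of $\pi$ to $F$.
\end{enumerate}
These data determine $\pi$ and $G-v$. They also determine the neighbors of
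$v$, which are the images under $\pi$ of the neighbors of $u$. So they
determine $(G,\pi)$.

There are at most $n^3\,2^{n-1}$ choices for items 1 and 2. Fix one. Then $F$
determines $G-v$, and hence its subgraph $G-v-w$. The restriction of $\pi$ is
an isomorphism from $F$ to this known graph, so by Lemma~\ref{lem.iso} it has
at most $|\Aut(F)|$ possible values. Item 3 therefore has at most
$\sum_F|\Aut(F)|=a_{n-2}$ possible values.
\end{proof}

Dividing by $2^{\binom n2}=2^{2n-3}\,2^{\binom{n-2}2}$, we obtain
\begin{equation}\label{eq.rec}
1\le E_n\le1+\frac{4n^3}{2^n}\,E_{n-2}.
\end{equation}
For large $n$ the coefficient is at most $\frac12$, and then
$E_n\le\max\{2,E_{n-2}\}$. So $E_n$ is bounded, and (\ref{eq.rec}) gives
$E_n\le1+O(n^3/2^n)$.
\end{proof}

For large $n$ this is already stronger than the error estimate of
\cite{BLTV}. To cover small $n$ as well, we count the same descriptions a
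little more carefully.

\begin{corollary}
For every $n\ge1$,
\[
\frac{2^{\binom n2}}{n!}\le g_n\le
\frac{2^{\binom n2}}{n!}\left(1+\frac{4n^4}{2^n}\right).
\]
\end{corollary}

\begin{proof}
The case $n=1$ is trivial. Let $n\ge2$. If $w\ne u$, the bit for $\{u,v\}$ in
item 2 can be omitted. Indeed, it was not used to recover $\pi$ or $G-v$, and
it equals the bit for $\{\pi^{-1}(u),u\}$, a pair of nodes of $G-v$. So for
each of the $n(n-1)$ choices of $(u,v)$, the node $w$ and item 2 together
have at most $2^{n-1}+(n-2)2^{n-2}=n2^{n-2}$ values. Also, each $(G,\pi)$ has
at least two descriptions, since $\pi$ moves at least two nodes. Thus
$a_n-2^{\binom n2}\le n^2(n-1)2^{n-3}a_{n-2}$, that is,
\begin{equation}\label{eq.rec2}
E_n\le1+\frac{n^2(n-1)}{2^n}\,E_{n-2}.
\end{equation}
Iterating from $E_0=E_1=1$, and rounding up only at the end, bounds
$E_2,\ldots,E_9$ by $2,4,7,12,21,27,38,35$. For $n\ge10$ the coefficient in
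(\ref{eq.rec2}) is less than $1$, so $E_n\le1+E_{n-2}$. It follows that
$E_n\le4(n+2)$ for all $n\ge0$. Substituting $E_{n-2}\le4n$ in
(\ref{eq.rec2}) gives the result.
\end{proof}

Finally, the count shows that Kolmogorov random graphs are {\em rigid}, that
is, have no automorphism other than the identity.

\begin{corollary}
There is a constant $c$ such that every $(n-3\log n-c)$-random graph on $n$
nodes is rigid.
\end{corollary}

\begin{proof}
The nonrigid labeled graphs can be listed given $n$. By
Theorem~\ref{theo.main} there are at most $a_n-2^N=O(n^32^{N-n})$ of them. By
Lemma~\ref{lem.index}, each has $C(E(G)|n)\le N-n+3\log n+O(1)$.
\end{proof}

\end{document}
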